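\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{\mathbf U}
\newcommand{\Ui}{\mathbf U^\imath}
\newcommand{\Uio}{\mathbf U^{\imath0}}
\newcommand{\Uh}{\widehat{\mathbf U}^+}
\newcommand{\Sh}{\mathbf S}
\newcommand{\bu}{\bullet}
\newcommand{\al}{\alpha}
\newcommand{\va}{\varsigma}
\newcommand{\up}{\Upsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}

\begin{document}

\title[Iwasawa decomposition via the quasi $K$-matrix]{Quantum Iwasawa decomposition via the quasi $K$-matrix for quantum supersymmetric pairs}
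\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B37}
\keywords{Quantum supergroups, quantum symmetric pairs, quantum shuffles}

\begin{abstract}
We give a short proof of the basis theorem, the quantum Iwasawa decomposition and the existence of the quasi $K$-matrix for the quantum supersymmetric pairs of Shen and Wang. The quasi $K$-matrix is constructed first, by a linear recursion in the quantum shuffle algebra. The other two statements are read off from it by comparing Cartan parts. We also determine exactly the few cases in which the original statements fail.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
A Satake diagram $(I=I_\circ\cup I_\bu,\tau)$ determines a coideal subalgebra $\Ui$ of a quantum group $\U$; see Letzter \cite{Le99,Le02} and Kolb \cite{Ko14}. Two theorems support much of the theory. One says that $\Ui$ has the expected size, and takes the form of a basis theorem or of a quantum Iwasawa decomposition. The other produces the quasi $K$-matrix $\up$ \cite{BW18,BK19,AV22,WZ22}. After special cases in \cite{KY20,Sh22}, Shen and Wang extended both to basic Lie superalgebras \cite[Theorems B and C]{SW}.

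Their two proofs are separate. The first uses the coproduct and the projection technique of Letzter and Kolb, and examines every Serre relation. The second verifies two compatibility conditions for skew derivations, and examines every Serre relation again. Both import the even cases from earlier papers. The second also rests on the identity known as the fundamental lemma of quantum symmetric pairs \cite{BK15,BW21}.

More recently, Kolb and Yakimov \cite{KY26} derived the fundamental lemma and the quasi $K$-matrix from star products. They work in the non-super setting, and their starting point is a form of the basis theorem. The presentations in \cite{CS26} build on the basis theorem of \cite{SW}, and \cite{CRZ26} concerns diagrams without black nodes.

\subsection{Goal}
We prove both theorems by one argument, in three steps.
\begin{enumerate}
\item In the quantum shuffle algebra, which contains $\U^+$, the recursion for $\up$ always has a unique solution. All the required identities follow from this uniqueness.
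\item The solution can first leave $\U^+$ only in the weight of a Serre relation. Few such weights are possible, and in those a symmetry keeps it inside.
\item Conjugation by $\up$ carries $\Ui$, whose Cartan parts have degree $\le0$, into an algebra whose Cartan parts have degree $\ge0$. It preserves the Cartan parts of leading terms. These therefore have degree $0$, and this is the basis theorem.
\end{enumerate}
No result on the structure of $\Ui$ is assumed, not even the coideal property. The outside input is listed as (F1)--(F3) in Section~\ref{sec:QSP}.

\subsection{Main results}
The algebra $\Ui$ is generated by a Levi part $\U_\bu$, a Cartan part $\Uio$, and
\begin{equation}\label{eq:B}
B_i=F_i+\va_iT_{w_\bu}(E_{\tau i})K_i^{-1}+\kappa_iK_i^{-1}\qquad(i\in I_\circ).
\end{equation}
We put $B_j=F_j$ for $j\in I_\bu$. The parameters satisfy \eqref{eq:kappa}--\eqref{eq:va} below. As in \cite{SW}, we assume:
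\begin{equation}\label{exclude}
\text{the diagram is not of type sFII and has no subdiagram }\bu-\otimes-\bu\text{ of type sAII.}
\end{equation}
Definition~\ref{def:exc} lists four \emph{exceptional} configurations.

\begin{mainthm}\label{thmA}
Assume \eqref{exclude} and that no exceptional configuration occurs. There is a unique $\up=\sum_\mu\up_\mu$, with $\up_0=1$ and $\up_\mu\in\U^+_\mu$, which commutes with $\U_\bu\Uio$ and satisfies
\[
B_i\up=\up\,\sigma\tau(B_{\tau i})\qquad(i\in I_\circ).
\]
If $\up_\mu\ne0$, then $\mu$ is even and $w_\bu\tau\mu=\mu$.
\end{mainthm}

Let $\{F_J\mid J\in\mathcal J\}$ be a monomial basis of $\U^-$, and let $B_J$ be the same monomials in the $B_i$.

\begin{mainthm}\label{thmB}
Under the same assumptions:
\begin{enumerate}
\item $\Ui$ is a free left $\U^+_\bu\Uio$-module with basis $\{B_J\mid J\in\mathcal J\}$;
\item multiplication $V^+_\bu\otimes\Uio_\tau\otimes\Ui\to\U$ is bijective.
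\end{enumerate}
\end{mainthm}

The exceptional configurations are not excluded in \cite{SW}, but they have to be.

\begin{mainthm}\label{thmC}
If an exceptional configuration occurs, then the conclusion of Theorem~\ref{thmA} and both conclusions of Theorem~\ref{thmB} are false.
\end{mainthm}

Thus Theorems~\ref{thmA} and~\ref{thmB} cover every case in which \cite[Theorems B and C]{SW} are true. When all $\kappa_i=0$, as in the introduction of \cite{SW}, the exceptions reduce to one diagram of type $G(3)$ and one sign that depends on a normalization. We do not treat the $\imath$Schur duality of \cite{SW}, or the extension to odd black nodes in its appendix.

Step (2) contains our only case distinction, a pass through the weights in Table~\ref{table}. Some such check is to be expected, since the theorems have sporadic exceptions. For diagrams defining an involution, with symmetric parameters, even this can be omitted (Proposition~\ref{prop:inv}).

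Several ingredients are borrowed. The recursion is that of \cite{BW18,BK19}, with the anti-involution as in \cite{WZ22}. The shuffle algebra is due to Rosso \cite{Ro98}; see \cite{CHW16} for the super case. Conjugation of $\Ui$ by $\up$ is used for other purposes in \cite{Ko22,WZ22}, and a characterization of $\Ui$ by intertwining, based on its known structure, appears in \cite[\S4]{AV24}. Our algebra $P^-$ and the operators $D_i$ of the appendix are variants of the algebra $U^{\rm poly}$ and the Heisenberg double of Kolb and Yakimov \cite{KY20,KY26}. To our knowledge, solving for $\up$ in the shuffle algebra and deducing the basis theorem from it are new.

\subsection{Organization}
Section~\ref{sec:QSP} fixes the setting. Theorem~\ref{thmA} is proved in Section~\ref{sec:K} and Theorem~\ref{thmB} in Section~\ref{sec:Iwa}. Section~\ref{sec:inv} gives the variant without Serre relations. Appendix~\ref{sec:exc} proves Theorem~\ref{thmC}. The main proofs use neither Section~\ref{sec:inv} nor the appendix.

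\section{Quantum supersymmetric pairs}\label{sec:QSP}

In this section we recall the definitions, in the notation of \cite{SW}, and state the three standard facts that we use.

\subsection{Quantum supergroups}
Let $\mathfrak g$ be a basic Lie superalgebra with Dynkin diagram $I$, parity $p$, Cartan matrix $a_{ij}=\al_j(h_i)$ and form $(\al_i,\al_j)=d_ia_{ij}$. Put $X=\bigoplus\Z\al_i$, $X^+=\bigoplus\N\al_i$ and $Y=\bigoplus\Z h_i$. We embed $X$ in $Y$ by $\al_i=d_ih_i$. Set
\[
q_i=q^{d_i},\qquad c_i=\frac{(-1)^{p(i)}}{q_i-q_i^{-1}},\qquad \chi(\mu,\nu)=(-1)^{p(\mu)p(\nu)}q^{(\mu,\nu)}.
\]
The quantum supergroup $\U$ is generated over $\C(q)$ by $E_i$, $F_i$, $K_h$ $(h\in Y)$ and the parity operator $\varrho$. With $K_i=K_{\al_i}$ we have
\[
E_iF_j-(-1)^{p(i)p(j)}F_jE_i=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}.
\]
There is a triangular decomposition $\U=\U^+\otimes\U^0\otimes\U^-$, with $\varrho\in\U^0$. Each of $\U^\pm$ is the quotient of the free algebra $\C(q)\langle x_i\mid i\in I\rangle$ by the ideal $\mathcal I$ of Serre relations.

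\subsection{The shuffle algebra}
Let $\Sh_\mu$ have as a basis the words $[i_1\cdots i_n]$ of weight $\mu$, and put $\Sh=\prod_{\mu\in X^+}\Sh_\mu$. Words are dual to the monomials of the free algebra. Let $L_i$ delete the first letter of a word if that letter is $i$, and kill the word otherwise. Let $R_i$ do the same with the last letter. Then $L_iR_k=R_kL_i$ on words of length at least $2$.

Let $\chi_i$ act on $\Sh_\mu$ by $\chi(\al_i,\mu)$. The quantum shuffle product is the associative graded product on $\Sh$ for which
\begin{equation}\label{eq:Leibniz}
L_i(xy)=L_i(x)y+\chi_i(x)L_i(y),\qquad R_i(xy)=R_i(x)\chi_i(y)+xR_i(y).
\end{equation}
For example, $[i][j]=[ij]+\chi(\al_i,\al_j)[ji]$. Reversal of words is an anti-automorphism $\sigma$ of $\Sh$.

\medskip\noindent
\textbf{(F1)} (\cite{Ya94}, \cite[\S\S2--3]{CHW16}) \emph{The map $E_i\mapsto[i]$ embeds $\U^+$ in $\Sh$, and $\U^+_\mu$ is the annihilator of $\mathcal I_\mu$ in $\Sh_\mu$.}
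\medskip

This is the nondegeneracy of the usual bilinear form. By \eqref{eq:Leibniz}, $L_i$ and $R_i$ preserve $\U^+$. Induction on the height gives, for homogeneous $x\in\U^+$,
\begin{equation}\label{eq:Fx}
F_ix=(-1)^{p(i)p(x)}\bigl(xF_i-(-1)^{p(i)}c_iR_i(x)K_i\bigr)+c_iK_i^{-1}L_i(x).
\end{equation}
Put $\Uh=\prod_\mu\U^+_\mu\subset\Sh$. By \eqref{eq:Fx}, $\Uh\otimes\U^0\otimes\U^-$ is an algebra containing $\U$.

\medskip\noindent
\textbf{(F2)} (\cite{Ya94,Ya99}) \emph{$\U^+$ is a flat deformation of $U(\mathfrak n^+)$. Hence every homogeneous relation of $\mathfrak n^+$ lifts to $\mathcal I$, and lifts of defining relations generate $\mathcal I$.} (\cite[\S3.2]{Zh11}) \emph{The algebra $\mathfrak n^+$ has defining relations of the weights in Table~\ref{table}.}
\medskip

\begin{table}[ht]
\caption{Weights of the Serre relations}\label{table}
\small\renewcommand{\arraystretch}{1.35}
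\begin{tabular}{|c|p{5.3cm}|p{4cm}|c|}\hline
Type & Nodes & Weight & No.\ in \cite{Zh11}\\\hline
S1 & $i$ isotropic & $2\al_i$ & \\
S2 & $i\ne j$; $i$ non-isotropic or $a_{ij}=0$ & $(1-a_{ij})\al_i+\al_j$ & \\
AB & chain $i-j-k$, with $j$ isotropic and $(\al_j,\al_i+\al_k)=0$ & $\al_i+2\al_j+\al_k$ & 1, 2, 3, 9\\
T & triangle with at least two isotropic nodes & $\al_i+\al_j+\al_k$ & 6, 10, 13, 14\\
L & chain; the bold coefficient belongs to an isotropic node & $(2,\mathbf3,1)$, $(1,2,\mathbf3,1)$, $(2,\mathbf5,3,1)$, $(\mathbf3,4,1)$ & 4, 5, 7, 11\\
F2 & $\circ_1\Rrightarrow\otimes_2-\circ_3\Leftarrow\circ_4$ in $F(4)$ & $\al_1+2\al_2+2\al_3+\al_4$ & 8\\
G2 & $\circledast_1\Leftarrow\otimes_2\Lleftarrow\circ_3$ in $G(3)$ & $2\al_1+2\al_2+\al_3$ & 12\\\hline
\end{tabular}
\end{table}

In the table, $\circ$, $\otimes$ and $\circledast$ denote even, isotropic and non-isotropic odd nodes. We need the actual form of only two relations, both of which appear in \cite[Table 4]{SW}. For even $i,j$, the relation S2 is the usual quantum Serre polynomial, and reversal multiplies it by $(-1)^{1-a_{ij}}$. For the triangle of type D (no.~6), with $i$ even and $t=\chi(\al_i,\al_j)=\chi(\al_i,\al_k)$, the relation is
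\begin{equation}\label{eq:D}
x_kx_jx_i-x_jx_kx_i+(t+t^{-1})(x_jx_ix_k-x_kx_ix_j)-x_ix_jx_k+x_ix_kx_j.
\end{equation}

\subsection{$\imath$Quantum supergroups}
A super Satake diagram \cite[Definition 2.3]{SW} consists of a set $I_\bu$ of even \emph{black} nodes, its complement $I_\circ$ of \emph{white} nodes, and a permutation $\tau$ of $I$ with $\tau^2=1$. The permutation preserves the form, the parity and the colours, and agrees with $-w_\bu$ on $I_\bu$. Here $w_\bu$ is the longest element of the Weyl group of $I_\bu$. Writing $\rho^\vee_\bu$ for the half sum of the positive coroots of $I_\bu$, one requires of every white node $i=\tau i$:
\begin{itemize}
\item[(Ad1)] if $i$ is non-isotropic, then $\al_i(\rho_\bu^\vee)\in\Z$;
\item[(Ad2)] if $i$ is isotropic, then $i$ has a black neighbour.
\end{itemize}
The type sFII in \eqref{exclude} is the diagram F2 with $I_\bu=\{1,3,4\}$. A subdiagram contains every black component adjacent to its white nodes.

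As in \cite{SW}, $d_{\tau i}=\epsilon_id_i$, where $\epsilon_i=-1$ if $i$ is odd and $\tau i\ne i$, and $\epsilon_i=1$ otherwise. The automorphism $\tau$ of $\U$ sends $E_i,F_i,K_i$ to $\epsilon_iE_{\tau i},F_{\tau i},K_{\tau i}$. The anti-automorphism $\sigma$ of $\U$ fixes $E_i,F_i$ and sends $K_i$ to $(-1)^{p(i)}K_i^{-1}$. On $\Sh$, let $\tau_0$ be the automorphism that relabels letters by $\tau$, without signs. Put $\varphi=\sigma\tau_0$, so that $L_i\varphi=\varphi R_{\tau i}$.

The isometric involution $\Theta=-w_\bu\tau$ fixes the black roots. Its fixed lattice $Y^\imath$ is spanned by the $h_j$ with $j\in I_\bu$ and the $h_i-\tau h_i$ with $i\in I_\circ$. Let $\Uio$ be generated by $\varrho$ and the $K_h$ with $h\in Y^\imath$. Let $\Uio_\tau$ be generated by the $K_{h_i}^{\pm1}$, for one $i$ in each white $\tau$-orbit. Then $\U^0=\Uio_\tau\otimes\Uio$. (For this equality one needs $K_{h_i}$ rather than the $K_i$ written in \cite{SW} when $|d_i|>1$.)

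Let $\U_\bu$ be generated by $E_j,F_j,K_j^{\pm1}$ for $j\in I_\bu$. It acts on $\U$ by
\[
\ad(E_j)x=E_jx-K_jxK_j^{-1}E_j,\quad \ad(F_j)x=(F_jx-xF_j)K_j,\quad \ad(K_j)x=K_jxK_j^{-1}.
\]
For $k\in I_\circ$ put $V_k=\ad(\U_\bu)E_k$, and let $V_\bu^+$ be the algebra generated by all the $V_k$. Let $T_{w_\bu}$ be Lusztig's automorphism built from the $T''_{j,1}$.

\medskip\noindent
\textbf{(F3)} (\cite[Lemma 3.5]{Ko14}) \emph{$V_k\subset\U^+$ is a finite-dimensional simple $\U_\bu$-module, with lowest weight vector $E_k$ and highest weight vector $T_{w_\bu}(E_k)$.}
\medskip

This statement is linear in $E_k$. It involves $E_k$ only through its relations with $\U_\bu$ and the formulas for $T_j(E_k)$ with $j\in I_\bu$. None of these depends on the parity of $k$.

\subsection{Conditions on parameters}
Let $I_{\sf ns}$ be the set of $\tau$-fixed white nodes with no black neighbour. We take $\va_i\in\C(q)^\times$ and $\kappa_i\in\C(q)$ such that
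\begin{gather}
\kappa_i=0\text{ unless $i\in I_{\sf ns}$, $i$ is even, and $a_{ki}\in2\Z$ for all }k\in I_{\sf ns},\label{eq:kappa}\\
\va_i=\va_{\tau i}\text{ if }(\al_i,\al_{\tau i})=0\text{ and }w_\bu\al_i=\al_i.\label{eq:va}
\end{gather}
These conditions are imposed in \cite[\S4.2]{SW}. The evenness in \eqref{eq:kappa} is implicit there, in the relation $\varrho B_i=(-1)^{p(i)}B_i\varrho$. It is also necessary: for odd $i$ we have $B_i+\varrho B_i\varrho=2\kappa_iK_i^{-1}$.

\begin{definition}\label{def:exc}
The following configurations are \emph{exceptional}.
\begin{itemize}
\item[(E1)] The diagram G2 with $I_\bu=\{3\}$.
\item[(E2)] A chain AB with $\tau j=j$, $k\in I_\bu$, $w_\bu\al_j=\al_j+\al_k$ and $\kappa_i\ne0$.
\item[(E3)] The diagram F2, either with $I_\bu=\{3,4\}$ and $\kappa_1\ne0$, or with $I_\bu=\{1\}$ and $\kappa_4\ne0$.
\item[(E4)] A triangle of type D with $\tau j=k$ and $\va_j\ne-\va_k$, in which $i\in I_\bu$ or $\kappa_i\neq0$.
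\end{itemize}
\end{definition}

\begin{remark}
In the relation G2 printed in \cite[Table 4]{SW} and \cite[Proposition 2.7]{CHW16}, the nodes $1$ and $3$ are interchanged. This is why (E1) is not detected there. For the triangle of type D, \cite{SW} imposes $\va_j=\va_k$. That is the correct condition when $d_j=d_k$, and replacing $E_k$ by $-E_k$ converts it into $\va_j=-\va_k$ for the normalization $d_k=-d_j$. We need no further condition on the $\va_i$.
\end{remark}

\section{Quasi $K$-matrix}\label{sec:K}

In this section we construct $\up$ in $\Sh$ and then show that it lies in $\Uh$.

\subsection{A rank one lemma}
Put $A_j=0$ for $j\in I_\bu$, and
\[
A_i=-c_i^{-1}\bigl(q^{(\al_i,w_\bu\al_{\tau i})}\va_iT_{w_\bu}(E_{\tau i})+\kappa_i\bigr)\in\U^+\qquad(i\in I_\circ).
\]
Set $A_i'=\varphi(A_{\tau i})$ and $B_i'=\sigma\tau(B_{\tau i})$. Since $c_{\tau i}=\epsilon_ic_i$, we have for all $i\in I$
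\[
B_i=F_i-c_iK_i^{-1}A_i,\qquad B_i'=F_i-(-1)^{p(i)}c_iA_i'K_i.
\]
Hence \eqref{eq:Fx} gives, for even $x\in\Uh$,
\begin{equation}\label{eq:inter}
B_ix-xB_i'=c_iK_i^{-1}(L_ix-A_ix)-(-1)^{p(i)}c_i(R_ix-xA_i')K_i.
\end{equation}

\begin{lemma}\label{lem:rank1}
Let $i,l\in I$ and $j\in I_\bu$.
\begin{enumerate}
\item $\chi(\al_i,\al_j)E_jA_i=A_iE_j$.
\item $R_j$ kills every $V_k$. Moreover $R_l(A_i)=\delta_{l,\tau i}Z_i$ for some $Z_i\in\U_\bu^+$.
\item $\varphi(Z_i)=Z_i$. Consequently $L_i(A_l')=\delta_{l,\tau i}Z_i$.
\end{enumerate}
\end{lemma}

Part (3) is the fundamental lemma mentioned in the introduction. We prove it by the classical device of detecting the symmetry of an invariant form with a principal $\mathfrak{sl}_2$.

\begin{proof}
We may assume $i\in I_\circ$. Put $k=\tau i$ and $v=T_{w_\bu}(E_k)$.

(1) The weight of $v$ is $-\Theta\al_i$, which pairs with $\al_j$ as $-\al_i$ does. So (1) restates $\ad(E_j)v=0$, together with the fact that $(\al_i,\al_j)=0$ if $\kappa_i\ne0$.

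(2) By \eqref{eq:Leibniz}, $R_jx=0$ implies $R_j(E_{j'}x-\chi_{j'}(x)E_{j'})=0$ for every $j'\in I_\bu$. So $R_j$ kills $V_k$. The rest follows because $k$ is the only white letter in $v$, and it occurs once.

(3) By (2) and \eqref{eq:Fx}, we have $c_jL_j=\ad(K_jF_j)$ on $V_k$. Let $n=\hgt(w_\bu\al_k-\al_k)$. For $y\in\U_\bu^-$ of height $n$, define $\psi(y)$ by $\ad(y)v=\psi(y)E_k$. The coefficient of $[j_1\cdots j_n]$ in $Z_i$ is then $\psi(F_{j_n}\cdots F_{j_1})$ times a constant independent of the word. It therefore suffices to show that $\psi(\sigma\tau y)=\psi(y)$.

The dual of $V_k$, made into a left module through $\sigma\tau$, is simple. Its highest weight is the restriction of $-\tau\al_k=-\al_i$, so it is isomorphic to $V_k$. Thus $V_k$ has a bilinear form with $(\ad(u)x,x')=(x,\ad(\sigma\tau u)x')$ and $(v,E_k)\ne0$. This gives
\[
\psi(y)\,(E_k,v)=\psi(\sigma\tau y)\,(v,E_k).
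\]
Take $y=(\sum_{j\in I_\bu}F_j)^n$, which is fixed by $\sigma\tau$. At $q=1$, the sum $\sum F_j$ is the lowering element of a principal $\mathfrak{sl}_2$, for which $v$ is a highest weight vector of weight $n$. Hence $\psi(y)\neq0$. It follows that $(E_k,v)=(v,E_k)$, and so $\psi\circ\sigma\tau=\psi$.

Finally, $L_i(A_l')=\varphi R_{\tau i}(A_{\tau l})=\delta_{l,\tau i}\varphi(Z_i)$.
\end{proof}

\subsection{A recursive construction}
Let
\[
\mathcal N=\{x\in\Sh\mid L_ix=A_ix\text{ for all }i\in I\}.
\]
These equations prescribe, for each $i$, the part of $x_\mu$ that begins with the letter $i$, in terms of components of lower weight. So \emph{an element of $\mathcal N$ is determined by its constant term, and that term is arbitrary}. Define $\up\in\mathcal N$ by $\up_0=1$.

By the recursion, the weights of $\up$ lie in the monoid $\Lambda$ generated by the $\beta_i=\al_i-\Theta\al_i$ for $i\in I_\circ$ and by the $\al_i$ with $\kappa_i\neq0$. Every $\mu=\sum m_i\al_i\in\Lambda$ is even and satisfies $\Theta\mu=-\mu$. Therefore:
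\begin{itemize}
\item[(a)] $\mu(h_j)=0$ for $j\in I_\bu$. In particular, the support of $\mu$ contains all its black neighbours.
\item[(b)] $\tau\mu=\mu$.
\item[(c)] If $i=\tau i$ is white and $m_i$ is odd, then $\kappa_i\ne0$. In particular, $i$ is even.
\end{itemize}
For (c), note that $\al_i$ has coefficient $0$ or $2$ in each $\beta_k$.

\begin{proposition}\label{prop:up}
The element $\up$ commutes with $\U_\bu^+$. Moreover, $R_l\up=\up A_l'$ for all $l\in I$, and $\varphi(\up)=\up$.
\end{proposition}

\begin{proof}
Let $j\in I_\bu$. By (a), $\chi_j\up=\up$. So Lemma~\ref{lem:rank1}(1) gives
\[
L_i(E_j\up)=\delta_{ij}\up+A_iE_j\up,\qquad L_i(\up E_j)=A_i\up E_j+\delta_{ij}\up.
\]
Thus $E_j\up-\up E_j$ lies in $\mathcal N$. Its constant term is zero, so it vanishes.

Next let $W=R_l\up-\up A'_l$. Its constant term is that of $A_l-A_l'$, which is zero. Using $L_iR_l\up=R_l(A_i\up)$, \eqref{eq:Leibniz} and Lemma~\ref{lem:rank1}, we get
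\[
L_iW=A_iW+\delta_{l,\tau i}\bigl(Z_i\,\chi_{\tau i}(\up)-\chi_i(\up)Z_i\bigr).
\]
The last term vanishes, by (b) and because each $\up_\mu$ commutes with $Z_i$. So $W\in\mathcal N$, and $W=0$.

Finally, $L_i\varphi(\up)=\varphi(\up A'_{\tau i})=A_i\varphi(\up)$. Hence $\varphi(\up)=\up$.
\end{proof}

\subsection{The Serre relations}

\begin{proposition}\label{prop:member}
Assume \eqref{exclude} and that no exceptional configuration occurs. Then $\up\in\Uh$.
\end{proposition}

\begin{proof}
Suppose $\mu\in\Lambda$ is minimal with $\up_\mu\notin\U^+$. The two recursions show that all $L_i\up_\mu$ and $R_i\up_\mu$ lie in $\U^+$. So $\up_\mu$ annihilates $x_i\mathcal I$ and $\mathcal Ix_i$. By (F1) and (F2), it must pair nontrivially with a Serre relation of weight $\mu$. We rule out each row of Table~\ref{table}.

\smallskip
(L) By (b), the node with the bold coefficient is $\tau$-fixed. This contradicts (c).

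(S1) By (a) and (b), $i$ is $\tau$-fixed and has no black neighbour. This contradicts (Ad2).

(S2) Put $n=1-a_{ij}$. If $i$ is black, then $\mu(h_i)=n+1\neq0$, contradicting (a). If $i$ is white and $j$ is black, then $2+na_{ji}=0$ forces $a_{ij}=a_{ji}=-1$. By (a) and (b) we then have $\tau i=i$ and $\al_i(\rho_\bu^\vee)=-\frac12$, contradicting (Ad1). So both nodes are white, and neither has a black neighbour.

If $\tau i=j$, then $n=1$. By \eqref{eq:va}, $\up_\mu$ is a multiple of $[ij]+(-1)^{p(i)}[ji]=E_iE_j\in\U^+$.

Otherwise $i,j\in I_{\sf ns}$. Then $\kappa_j\ne0$ by (c), so $n$ is odd by \eqref{eq:kappa}, and both nodes are even by (c). Reversal changes the sign of the Serre polynomial, while $\sigma\up_\mu=\varphi\up_\mu=\up_\mu$. So the pairing is zero.

(T) By (b) and (c), $\tau$ exchanges two isotropic nodes $j,k$. The third node $i$ is even, and it is black or has $\kappa_i\neq0$. The only triangle with this symmetry is that of type D. Since (E4) does not occur, $c_j^{-1}\va_j=c_k^{-1}\va_k$. Hence $\tau_0$ exchanges $A_j$ and $A_k$ and fixes $A_i$, so it fixes $\up_\mu$. It changes the sign of \eqref{eq:D}, so the pairing is zero.

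(AB) By (b), $\tau j=j$. By (Ad2) and (a), one end, say $k$, is black, and $a_{kj}=-1$. If $i$ is black too, then (a) shows that the chain is a subdiagram of type sAII. If $i$ is white, then $\kappa_i\ne0$ by (c), and we are in (E2).

(F2) By (c), each of the nodes $1,4$ is black or has $\kappa\ne0$. If $4$ is black, then $3$ is black by (Ad1), and we are in sFII or (E3). If $\kappa_4\ne0$, then $3$ is white, so $1$ is black by (Ad2), and we are in (E3).

(G2) By (Ad2) we are in (E1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
We have $\up\in\Uh$. By Proposition~\ref{prop:up} and \eqref{eq:inter}, $B_i\up=\up B_i'$ for all $i\in I$. For black $i$, this says that $\up$ commutes with $F_i$. It commutes with $\U_\bu^+$ by Proposition~\ref{prop:up}. It commutes with $\Uio$ because its weights are even and satisfy $\Theta\mu=-\mu$.

Conversely, any solution commutes with $\varrho$ and is therefore even. Comparing the terms with $K_i^{-1}$ in \eqref{eq:inter} shows that it lies in $\mathcal N$. This gives uniqueness.
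\end{proof}

\section{Quantum Iwasawa decomposition}\label{sec:Iwa}

In this section we deduce Theorem~\ref{thmB}. The only property of the diagram and parameters that we use is $\up\in\Uh$.

Define a linear map $\deg\colon Y\to\mathbb Q$ by $\deg\al_i=1$ for white $i$ and $\deg\al_j=0$ for black $j$. It vanishes on $Y^\imath$, because $\deg\circ\,\Theta=-\deg$. Write $\deg J$ for the number of white letters in $J$. By \eqref{eq:Fx},
\begin{equation}\label{eq:tri}
B_J-F_J\in\sum_{\deg J'<\deg J}\U^+\U^0F_{J'}.
\end{equation}
Hence $\{B_J\mid J\in\mathcal J\}$ is a basis of $\U$ as a left $\U^+\U^0$-module.

\begin{proof}[Proof of Theorem~\ref{thmB}(1)]
It remains to prove that the $B_J$ span $\Ui$ over $\U^+_\bu\Uio$. By \eqref{eq:Fx}, the two subspaces
\[
P^\pm=\sum_{\nu,\gamma\in X^+}\U^+_\nu\,K_{\pm(\nu+\gamma)}\,\Uio\,\U^-
\]
are subalgebras. Both contain $\U_\bu\Uio$. Since $w_\bu\al_{\tau i}-\al_i\in Y^\imath$, we also have $B_i\in P^-$ and $B_i'\in P^+$. So every $u\in\Ui$ lies in $P^-$, and by Theorem~\ref{thmA}
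\[
u\up=\up u'\quad\text{for some }u'\in P^+.
\]

Write $u=\sum a_JF_J$ and $u'=\sum a'_JF_J$, with $a_J,a_J'\in\U^+\U^0$. Let $n$ be the largest $\deg J$ occurring in $u$. The element $\up$ is even and commutes with the black $F_j$. So by \eqref{eq:Fx}, $F_J\up$ equals $\up F_J$ up to terms of lower degree in the $F$'s. Therefore
\[
a_J\up=\up a_J'\qquad\text{whenever }\deg J=n.
\]
As $\up$ is an invertible element of $\Uh$, the same $K_h$ occur in $a_J$ and in $a_J'$.

Consider a term of $a_J$ with positive part of weight $\nu$ and with Cartan part $K_h$ or $K_h\varrho$. From $u\in P^-$ we get $h\in-\nu-\gamma+Y^\imath$ for some $\gamma\in X^+$. From $u'\in P^+$ we get $\deg h\ge0$. Hence $\nu$ and $\gamma$ are sums of black roots, and $h\in Y^\imath$. Thus $a_J\in\U_\bu^+\Uio$.

The element $u-\sum_{\deg J=n}a_JB_J$ lies in $\Ui$ and, by \eqref{eq:tri}, has degree less than $n$. We conclude by induction on $n$.
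\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}(2)]
We first recall why $\U^+\cong V_\bu^+\otimes\U_\bu^+$, a result of K\'eb\'e \cite{Ke99} in the even case. The algebra $V_\bu^+$ is stable under $\ad(E_j)$ for black $j$. So $V_\bu^+\U_\bu^+$ is a left ideal of $\U^+$ containing $1$, and equals $\U^+$.

By Lemma~\ref{lem:rank1}(2), $R_j(vu)=vR_j(u)$ for $v\in V_\bu^+$ and black $j$. Suppose $\sum v_su_s=0$, where the $u_s\in\U^+_\bu$ are homogeneous and linearly independent, and $u_1$ has maximal height. Some polynomial in the $R_j$ sends $u_1$ to $1$ and the other $u_s$ to $0$. Hence $v_1=0$, and injectivity follows.

Consequently $\U^+\U^0\cong V_\bu^+\otimes\Uio_\tau\otimes\U_\bu^+\Uio$, and so
\begin{equation}\label{eq:Iwa}
\U\cong V_\bu^+\otimes\Uio_\tau\otimes\bigoplus_{J\in\mathcal J}\U_\bu^+\Uio B_J.
\end{equation}
By part (1), the last factor is $\Ui$.
\end{proof}

\section{The involutive case without Serre relations}\label{sec:inv}

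In this section we replace Proposition~\ref{prop:member}, for symmetric parameters, by an argument that does not use (F2). The first condition below says that the automorphism of $\mathfrak g$ attached to the diagram has order $2$ \cite[Proposition 2.10]{SW}.

\begin{proposition}\label{prop:inv}
Suppose that all $\kappa_i=0$ and that, for $i\in I_\circ$,
\[
\al_i(2\rho_\bu^\vee)\equiv p(i)\pmod 2\quad\text{if }\tau i=i,\qquad
\va_{\tau i}=(-1)^{\al_i(2\rho_\bu^\vee)}\va_i\quad\text{if }\tau i\neq i.
\]
Then $\up\in\Uh$, so the conclusions of Theorems~\ref{thmA} and~\ref{thmB} hold.
\end{proposition}

\begin{proof}
For $\mu\in\Lambda$, let $2o(\mu)$ be the number of odd letters in $\mu$, and put $\eta(\mu)=(-1)^{\hgt\mu+o(\mu)}$. Since $\hgt\beta_i=2-\al_i(2\rho_\bu^\vee)$ and $o(\beta_i)=p(i)$, the hypotheses give $\tau_0(A_{\tau i})=\eta(\beta_i)A_i$. By the recursion, $\tau_0\up_\mu=\eta(\mu)\up_\mu$. Since $\varphi(\up)=\up$, also $\sigma\up_\mu=\eta(\mu)\up_\mu$.

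The antipode of the shuffle algebra is
\[
S[i_1\cdots i_n]=(-1)^n\prod_{a<b}\chi(\al_{i_a},\al_{i_b})\,[i_n\cdots i_1].
\]
It preserves $\U^+$. For $n>0$ it satisfies $\sum_{m=0}^nS[i_1\cdots i_m]\cdot[i_{m+1}\cdots i_n]=0$, because the sum telescopes after applying any $L_i$. On $\Sh_\mu$ we have $S=\eta(\mu)q^N\sigma$, for an integer $N$ depending on $\mu$. Thus $S\up_\mu=q^N\up_\mu$.

Let $\mu$ be minimal with $\up_\mu\notin\U^+$. Then all $L_i\up_\mu$ and $R_i\up_\mu$ lie in $\U^+$. So cutting the words of $\up_\mu$ after $m$ letters, for $0<m<\hgt\mu$, gives an element of $\U^+\otimes\U^+$. The antipode identity now yields
\[
(1+q^N)\up_\mu=\up_\mu+S\up_\mu\in\U^+,
\]
a contradiction.
\end{proof}

\appendix
\section{The exceptional configurations}\label{sec:exc}

In this appendix we prove Theorem~\ref{thmC}. By the uniqueness argument in Section~\ref{sec:K}, the conclusion of Theorem~\ref{thmA} implies $\up\in\Uh$. By \eqref{eq:Iwa}, the two conclusions of Theorem~\ref{thmB} are equivalent. So it suffices to prove the next two propositions.

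\begin{proposition}
If the conclusion of Theorem~\ref{thmB}(1) holds, then $\up\in\Uh$.
\end{proposition}

\begin{proof}
Let $\mu$ be minimal with $\up_\mu\notin\U^+$, and put $x=\sum_{\nu<\mu}\up_\nu\in\U^+$. Choose $f\in\mathcal I_\mu$ whose reversal pairs nontrivially with $\up_\mu$. Let $\U$ act on $\U/\sum_i\U F_i\cong\U^+\U^0$. By \eqref{eq:Fx}, for homogeneous $y\in\U^+$ and $k\in\U^0$,
\[
B_i\cdot yk=D_i(yk)\pm c_iR_i(y)K_ik,\qquad\text{where }D_i(yk)=c_iK_i^{-1}(L_iy-A_iy)k.
\]
So the $K_{-\mu}$-component of $f(B)\cdot x$ is $f(D)x$.

The $D_i$ are also defined on $\Sh\otimes\U^0$, where they kill $\up$. Only the $\up_\nu$ with $\nu\le\mu$ contribute to the weight zero part of $f(D)\up=0$. The contribution of $\up_\mu$ is a nonzero multiple of its pairing with the reversal of $f$. Hence $f(D)x\ne0$, and $K_{-\mu}$ occurs in $f(B)\cdot x$.

On the other hand, $f(F)=0$. So \eqref{eq:tri} gives $f(B)=\sum_{\deg J<\deg\mu}a_JB_J$, and $a_J\in\U_\bu^+\Uio$ by hypothesis. Every $K_h$ occurring in $f(B)\cdot x$ therefore has $\deg h>-\deg\mu$. This is a contradiction.
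\end{proof}

\begin{proposition}
If an exceptional configuration occurs, then $\up\notin\Uh$.
\end{proposition}

\begin{proof}
Suppose $\up\in\Uh$, and let $\mu$ be the weight of the Serre relation of the configuration.

(E4) Put $a_j=c_j^{-1}\va_j$ and $a_k=c_k^{-1}\va_k$, so that $a_j\neq a_k$. Up to a nonzero scalar, $\up_\mu=a_jz+a_k\tau_0(z)$. Here $z=[jik]$ if $i$ is black, and $z=[ijk]+t[jik]+[jki]$ if $\kappa_i\ne0$. The pairing with \eqref{eq:D} is $(a_j-a_k)(t+t^{-1})$ in the first case and $(a_j-a_k)(t^2-1)$ in the second. Both are nonzero, contradicting (F1).

In the other cases we produce an element of $\U^+$ whose value at $q=1$ pairs nontrivially with a relation of $\mathfrak n^+$. This contradicts (F1) and (F2). With $e_{ab}=[e_a,e_b]$, the relations are \cite[\S3.2]{Zh11}
\begin{align*}
r_{AB}&=[e_2,[e_1,e_{23}]],\\
r_F&=[e_{12},[e_{23},e_{34}]]-[e_{23},[e_{12},e_{34}]],\\
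r_G&=[e_{21},[e_3,e_{21}]]-[e_{23},[e_{11},e_2]].
\end{align*}
In (E2) we rename $i,j,k$ as $1,2,3$. Rescaling the $A_i$ only rescales the components of $\up$ used below, so we normalize them freely. At a node with $\kappa\neq0$ only the constant term of $A_i$ matters, and we take it to be $1$.

Write $[iy]$ for $y$ with the letter $i$ prefixed to each word. Put $x=\up_{\beta_2}$ and $t_l=\chi(\al_l,\al_2)$. Each identity below is verified by applying all the $L_i$. When $x=[2b2]$ and the node $l$ is not adjacent to $b$, set
\[
y_l=[l]x-t_l^2\,x[l]=(1-t_l^2)\bigl((1+t_l^2)[l2b2]+t_l[2lb2]+t_l[2bl2]\bigr).
\]

(E2), and (E3) with $\kappa_1\ne0$. Here $A_2=[32]$ and $A_2=[3432]$ respectively, and
\[
\up_\mu-x[1]=(1-t_1^2)[1x].
\]
So $[1232]\in\U^+$ in the first case and $[123432]\in\U^+$ in the second. These words have coefficient $1$ in $r_{AB}$ and coefficient $2$ in $r_F$.

(E1) Here $A_1=[1]$ and $A_2=[32]$, and $\up_\mu-x\up_{2\al_1}=[1y_1]$. After division by $1-t_1^2$, this element specializes to
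\[
2[11232]-[12132]-[12312].
\]
These words have coefficients $2,0,2$ in $r_G$, so the pairing is $2$.

(E3) with $\kappa_4\neq0$. Here $A_2=[12]$. Also $A_3=[3]$, since $\kappa_3=0$ by \eqref{eq:kappa}. We find $\up_{\beta_2+2\al_3}-x\up_{2\al_3}=[3y_3]$, so $[3y_3]\in\U^+$. Next,
\[
\up_\mu-x\up_{2\al_3+\al_4}-[3y_3][4]=\bigl(1-q^{2(\al_3,\al_4)}\bigr)[43y_3].
\]
After division by $1-t_3^2$, the element $[43y_3]$ specializes to
\[
2[433212]+[432312]+[432132].
\]
These words have coefficients $-1,1,-1$ in $r_F$, so the pairing is $-2$.
\end{proof}

\end{document}
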